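\documentclass[oneside]{amsbook}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{section}{chapter}\numberwithin{equation}{chapter}

\begin{document}
\title{Random Walks for SDEs with and without a Grid: Ergodicity and Accuracy Uniformly in the Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper analyzes the second-order continuous-time random walk that Bou-Rabee and Vanden-Eijnden proposed for simulating stochastic differential equations (SDEs). Under weaker hypotheses than theirs, which allow multiplicative noise, we prove that the weak error is $O(h^2)$ uniformly in time. On a grid, the walk is geometrically ergodic at a rate independent of the spatial step size $h$, and its stationary density is second-order accurate in $\ell^1$. Our main result concerns gridless state spaces, where uniqueness of the invariant measure was left open. We take the step size to be a smooth multiscale random field, frozen in time. Outside a set of environments whose probability is smaller than any power of $h$, the walk has a unique invariant measure. This measure attracts every initial condition at an exponential rate independent of $h$, and it lies within $O(h^2)$ of the stationary distribution of the SDE in total variation, although every transition probability of the walk is purely atomic.
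\end{abstract}
\maketitle

\chapter{Introduction}

\section{Motivation}

Consider the SDE
\[
dY=\mu(Y)\,dt+\sqrt2\,\sigma(Y)\,dW \quad\text{on }\R^n,\qquad L=\mu\cdot\nabla+\sigma\sigma^T:D^2 .
\]
Bou-Rabee and Vanden-Eijnden \cite{BV} approximate it by a jump process. Let $\sigma_1,\dots,\sigma_n$ be the columns of $\sigma$, put $b=\sigma^{-1}\mu$, and set $\sigma_{-i}=-\sigma_i$, $b_{-i}=-b_i$. Given $h\in(0,1]$ and a measurable \emph{step field} $\xi:\R^n\to[1/2,1]$, write $s=h\xi$. Their generator is
\begin{equation}\label{Q}
Q\varphi=\sum_{a\in\{\pm1,\dots,\pm n\}}q_a\,(\varphi\circ f_a-\varphi),\qquad
f_a(x)=x+s(x)\sigma_a(x),\quad q_a=s^{-2}e^{sb_a/2}.
\end{equation}
If $\sigma=I$ and $\xi=1$, the process lives on a grid. In general it is \emph{gridless}.

For $\sigma=I$, it is shown in \cite{BV} that the gridded walk is geometrically ergodic and second-order accurate on $C^4_b$ observables. Three questions remain.
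\begin{itemize}
\item The mixing rate comes from irreducibility, and is not controlled as $h\to0$.
\item The finite-time error bound grows with time, and the constant in the stationary bound is an integral whose finiteness is not established.
\item Without a grid the process need not be irreducible or strong Feller, and uniqueness of its invariant measure is stated as an open question \cite[\S1.2]{BV}.
\end{itemize}

\section{Main Results}

We drop the one-sided Lipschitz and minimal growth hypotheses of \cite{BV}, and allow multiplicative noise. The first two results hold for all $h\le1$.
\begin{enumerate}
\item For every step field, the weak error on $C^3_b$ is $O(h^2)$ uniformly in time (Theorem~\ref{thm:acc}).
\item On a grid, the rate of geometric ergodicity is independent of $h$, and the stationary density is $O(h^2)$-accurate in $\ell^1$ (Theorem~\ref{thm:grid}).
\end{enumerate}
The next two concern smooth coefficients and the random step field \eqref{env}, which is an arbitrarily small $C^\infty$ perturbation of a prescribed one.
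\begin{enumerate}\setcounter{enumi}{2}
\item If $\sigma=I$, the prescribed field is constant and $h$ is small, then the invariant probability measure is almost surely unique (Theorem~\ref{thm:unique}).
\item For general $\sigma$, with probability $1-O(h^A)$ for every $A$, the invariant probability measure $\Pi^h$ is unique, and
\[
\mathcal W_1(\Pi^h_{t,x},\Pi^h)\le CV(x)e^{-\gamma t},\qquad \|\Pi^h-\Pi\|_{\TV}\le Ch^2
\]
with deterministic $C,\gamma>0$ independent of $h$ (Theorem~\ref{thm:main}). Here $\Pi^h_{t,x}$ is the law of the walk, $\Pi$ is the stationary distribution of the SDE, $V$ is a Lyapunov function, and $\mathcal W_1$ is the Wasserstein distance.
\end{enumerate}
Uniqueness fails for some environments, and $\mathcal W_1$ cannot be replaced by total variation (Remark~\ref{rem:sharp}).

The environment in \cite[Chapter 5]{BV} mollifies a field that is independent at every point. Such a field has no measurable version, so a precise model has to be chosen. Ours superposes mollified independent variables at all dyadic scales.

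\section{Relation to Other Works}

Mesh-independent rates are known for reversible schemes on a fixed mesh. Li and Liu \cite{LL} treat one dimension, and J\"ungel and Schuh \cite{JS} treat strongly convex potentials. Li, Liu and Wang \cite{LLW} obtain uniform spectral gaps and first-order long-time errors for gradient drifts on Voronoi meshes. We do not assume reversibility. Our weak error analysis follows the Talay--Tubaro method \cite{TT}, as does \cite{BV}.

The gridless walk is an iterated function system with place-dependent probabilities. The classical uniqueness theorem for such systems assumes contraction on average \cite{BDEG}. Dissipativity does not supply this, because $\mu$ enters \eqref{Q} only through the rates. Czudek \cite{Cz} treats rotations of the circle. The recent rigidity results \cite{BZ,BEFR} concern independent compositions of diffeomorphisms. We make no hypothesis on Lyapunov exponents.

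Several of our tools are borrowed. Bounding the second moment of a Fourier transform is Kahane's method \cite{Ka}; B\'ar\'any and Rams \cite{BR} use such moments for self-similar measures perturbed independently at every node of the symbolic tree. In our setting the environment is frozen in space, so the main difficulty is that orbits revisit it. Perturbing maps along discretized orbits goes back to Kaloshin and Hunt \cite{KH}. Lemma~\ref{lem:mid} uses a finite-dimensional Malliavin integration by parts. Theorem~\ref{thm:unique} uses the covering construction known as a blender \cite{BD,HN}.

\section{Organization of Paper}

Chapter~\ref{ch:grid} proves the results for general step fields and for grids. Chapter~\ref{ch:gridless} shows that orbits in a random environment rarely revisit a point, deduces Fourier decay, and proves the gridless results. Chapter~\ref{ch:end} records what remains open.

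\chapter{Stability, Accuracy, and Gridded State Spaces}\label{ch:grid}

\section{Assumptions}

We write $P_t$ and $P^h_t$ for the semigroups of $L$ and $Q$, and $X$ for the walk. We put $\lambda=\sum_aq_a$ and $d=2n$. The norm $\|\cdot\|$ of a measure is its total variation. Constants $c,C>0$ may change from line to line, and never depend on $h$.

\begin{assumption}\label{ass}
The following hold throughout the paper.
\begin{description}
\item[(B1)] $\sigma$ is smooth, and $\sigma$, $\sigma^{-1}$ and all derivatives of $\sigma$ are bounded.
\item[(B2)] $\mu\in C^4$, and its derivatives up to order four grow at most polynomially.
\item[(B3)] There are $p\ge1$, $\vartheta\in(0,1)$ and $0\le H\in C^2$ such that, as $|x|\to\infty$, we have $H\asymp|x|^{p+1}$, $|b|_\infty\asymp|x|^p$, $\|D^2H\|=O(|x|^{p-1})$, and for each $i$
\[
|b_i+2\sigma_i\cdot\nabla H|\le\min\{\,|b_i|+o(|x|^p),\ (1-\vartheta)|b|_\infty\}.
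\]
\end{description}
We set $V=e^H$.
\end{assumption}

\begin{example}
Let $\sigma=I$ and $p=2m+1$. Hypotheses (A2) and (A3) of \cite{BV} give (B2), $\|D\mu\|\le C(1+|x|^{p-1})$, and
\[
\mu_i\operatorname{sign}x_i\le C(1+|x|^{p-1})-\beta_0|x_i|^p .
\]
They imply (B3) for the function used there, $H=a\sum x_i^{p+1}$ with $0<a<\beta_0/(p+1)$. Indeed,
\[
|\mu_i+2\partial_iH|\le|\mu_i|-c|x_i|^p+O(|x|^{p-1}).
\]
Letting $x_i\to0^\pm$ and using the bound on $D\mu$ gives $|\mu_i|\le C(1+|x|^{p-1})(1+|x_i|)$. So for large $|x|$, either $|\mu_i|\le|\mu|_\infty/2$ or $|x_i|\ge c|x|$. In both cases (B3) follows.
\end{example}

\begin{example}
Let $\mu=-\sigma\sigma^T\nabla U+o(|x|^p)$, where $0\le U\asymp|x|^{p+1}$, $|\nabla U|\asymp|x|^p$ and $D^2U=O(|x|^{p-1})$. Then (B3) holds with $H=aU$, $0<a<1$. This covers self-adjoint diffusions with multiplicative noise.
\end{example}

We use Harris' theorem in the following form \cite{MT,HM}. Suppose that a Markov semigroup satisfies $\mathsf P_t\mathsf V\le e^{-ct}\mathsf V+K$ with $\mathsf V\ge1$. Suppose also that for each $R$ its time-one laws from any two points of $\{\mathsf V\le R\}$ are at distance at most $2-\eps_R<2$. Then it has a unique invariant probability measure $\mathsf\Pi$, and
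\[
|\mathsf P_t\varphi-\mathsf\Pi(\varphi)|\le Ce^{-\gamma t}\mathsf V\qquad\text{for }|\varphi|\le\mathsf V,
\]
where $C,\gamma$ depend only on $c$, $K$ and $(\eps_R)$.

\section{Stability by Stochastic Lyapunov Function}

\begin{lemma}\label{lem:lyap}
Put $y=s|b|_\infty/2$. There are $R_0,K,c$, independent of $h\le1$ and $\xi$, such that
\begin{gather}
QV\le-\vartheta s^{-2}(\cosh y-1)V\qquad(|x|\ge R_0),\label{drift}\\
QV\le K-V-cV(H+h^2H^2),\qquad LV\le K-V.\label{drift2}
\end{gather}
Consequently the walk does not explode, $P^h_tV\le e^{-t}V+K$, and $\Pi^h(V)\le K$ for every invariant probability measure $\Pi^h$. Moreover,
\begin{equation}\label{down}
\sup_xP^h_tV(x)\le C\qquad\text{for }t\ge t_h:=C\log(2/h).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_i=s|b_i|/2$, $z_i=s|b_i+2\sigma_i\cdot\nabla H|/2$ and $E=Cs^2|x|^{p-1}$. For $|x|\ge1$, Taylor's formula for $H$ gives
\[
\frac{s^2QV}{2V}\le\sum_i\big(e^E\cosh z_i-\cosh y_i\big).
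\]
Fix $\eps\le\vartheta/2$. For large $|x|$ we have $E\le\eps\min(y,y^2)$ and $z_i\le\min(y_i+\eps y,(1-\vartheta)y)$. Hence
\begin{align*}
(e^E-1)\cosh z_i&\le\eps y^2e^{\eps y}\cosh((1-\vartheta)y)\le C\eps(\cosh y-1),\\
\cosh z_i-\cosh y_i&\le\eps y\sinh((1-\vartheta)y)\le C\eps(\cosh y-1).
\end{align*}
For an index with $y_i=y$, convexity gives $\cosh z_i-\cosh y\le-\vartheta(\cosh y-1)$. Taking $\eps$ small proves \eqref{drift}.

On $|x|\le R_0$, Taylor's formula bounds $QV$ uniformly. For large $|x|$ we have $s^{-2}(\cosh y-1)\ge c(|x|^{2p}+h^2|x|^{4p})$. This gives the first inequality in \eqref{drift2}, and $h\to0$ gives the second. The three consequences are standard.

Finally let $v(t)=P_t^hV(x)$. By Dynkin's formula and Jensen's inequality, $v'\le K-cv(\log v+h^2\log^2v)$ in integrated form. Thus $\log v$ is dominated by a solution of $z'=K-c(z+h^2z^2)$. This solution descends from infinity to a fixed level in time $O(\log(2/h))$.
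\end{proof}

By concavity, $V^{1/4}$ is also a Lyapunov function for $L$ and $Q$. The SDE has a positive continuous transition density, so Harris' theorem gives
\begin{equation}\label{sde}
|P_t\varphi-\Pi(\varphi)|\le Ce^{-\gamma_0t}V^{1/4}\|\varphi\|_\infty .
\end{equation}

For $q$ large, rescaling the ball of radius $(1+|x|)^{-q}$ about $x$ to unit size makes the coefficients of $L$ and $L^*$ bounded in $C^3$. The local Harnack and Schauder estimates \cite{GT,Kr} therefore hold with constants polynomial in $|x|$. Such factors, and factors $e^{C|x|^p}$, are absorbed by any positive power of $V$. Since $\Pi(V)<\infty$, the density $\nu$ of $\Pi$ satisfies
\begin{equation}\label{nu}
|D^l\nu|\le CV^{-3/4}\qquad(l\le4).
\end{equation}
This holds for all $l$ if $\mu$ is smooth with derivatives of polynomial growth.

\section{Global Error Analysis}

\begin{theorem}[Accuracy Uniformly in Time]\label{thm:acc}
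For all $h\le1$, all step fields, all $\varphi\in C^3_b$ and every invariant probability measure $\Pi^h$,
\[
\sup_{t\ge0}|P^h_t\varphi(x)-P_t\varphi(x)|\le Ch^2V(x)\|\varphi\|_{C^3},\qquad
|\Pi^h(\varphi)-\Pi(\varphi)|\le Ch^2\|\varphi\|_{C^3}.
\]
\end{theorem}

\begin{proof}
Let $\|\varphi\|_{C^3}\le1$ and $u(t)=P_t\varphi-\Pi(\varphi)$. We claim that
\begin{equation}\label{deriv}
\sum_{l\le4}|D^lu(t,x)|\le Ct^{-3/4}e^{-\gamma_0t/2}V(x)^{1/2}.
\end{equation}
Rescale parabolically about $x$ as above. For rescaled times $t\ge1/4$, the claim follows from \eqref{sde} and the interior Schauder estimate.

For $t<1/4$, the estimate up to the initial time bounds $u$ in $C^{5/4,5/2}_{t,x}$ by $C\mathsf m$, where $\mathsf m$ is the supremum of $V^{1/4}$ on the ball. Let $\mathsf p$ be the quadratic Taylor polynomial of $u(0)$ at $x$. On $[0,t]\times B(x,\sqrt t)$, the function $v(t')=u(t')-\mathsf p-t'L\mathsf p(x)$ is $O(\mathsf mt^{5/4})$ and solves $(\partial_t-L)v=L\mathsf p-L\mathsf p(x)$. The interior estimate at scale $\sqrt t$ gives $t^{l/2}|D^lu(t,x)|\le C\mathsf mt^{5/4}$ for $l=3,4$. This proves \eqref{deriv}.

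At a fixed point $x$, the expression $s^2Qu$ is an even function of $s$ with leading term $s^2Lu$. Taylor's formula and \eqref{deriv} give
\[
|(Q-L)u(t)|\le Ch^2t^{-3/4}e^{-\gamma_0t/2}V .
\]
Since $u$ is bounded, Dynkin's formula with localization yields
\[
P^h_t\varphi-P_t\varphi=\int_0^tP^h_{t-t'}(Q-L)u(t')\,dt'.
\]
Lemma~\ref{lem:lyap} gives the first bound. For the second, integrate against $\Pi^h$ and let $t\to\infty$.
\end{proof}

\section{Gridded State Spaces}

\begin{theorem}\label{thm:grid}
Let $\sigma=I$, $\xi=1$, and let $S_h$ be a translate of $h\Z^n$. For all $h\le1$ the walk on $S_h$ has a unique invariant probability measure, and
\[
\|\Pi^h_{t,x}-\Pi^h\|\le CV(x)e^{-\gamma t},\qquad\sum_{x\in S_h}|\Pi^h(\{x\})-h^n\nu(x)|\le Ch^2,
\]
with $C,\gamma>0$ independent of $h$.
\end{theorem}

\begin{proof}
Fix $R$, and let $\mathbb P^0$ be the law of the walk with $\mu=0$. By the local central limit theorem, its time-one laws from any $x,x'\in S_h\cap B_R$ overlap in mass at least $c_0>0$. Choose $R'$ so that it leaves $B_{R'}$ before time one with probability at most $c_0/4$. For any set $F$, one of the events ``start at $x$, stay in $B_{R'}$, end in $F^c$'' and ``start at $x'$, stay in $B_{R'}$, end in $F$'' has $\mathbb P^0$-probability at least $c_0/4$.

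For paths stopped on leaving $B_{R'}$, the relative entropy of $\mathbb P^0$ with respect to the true law $\mathbb P$ is at most
\[
\sup_{B_{R'}}\sum_ah^{-2}(e^{hb_a/2}-1-hb_a/2)\le C .
\]
So $\mathbb P(E)\ge\exp(-(C+\log2)/\mathbb P^0(E))$ for these events. Hence $\Pi^h_{1,x}(F)-\Pi^h_{1,x'}(F)\le1-c$. Harris' theorem now applies with $\mathsf V=V^{1/4}$, uniformly in $h$.

Next, the expression
\[
h^2Q^*\nu(x)=\sum_a\big[(e^{hb_a/2}\nu)(x-h\sigma_a)-(e^{hb_a/2}\nu)(x)\big]
\]
is even in $h$, and its $h^2$-coefficient is $L^*\nu=0$. By \eqref{nu}, $|Q^*\nu|\le Ch^2V^{-1/2}$. Let $\bar\nu=h^n\nu|_{S_h}$. Then $\bar\nu P^h_t-\bar\nu=\int_0^t(Q^*\bar\nu)P^h_{t'}\,dt'$, and $Q^*\bar\nu$ has mass zero. By the Harris bound, the integrand has norm at most $Ch^2e^{-\gamma t'}$. Let $t\to\infty$, and note that $\bar\nu(S_h)=1+O(h^2)$ by the midpoint rule.
\end{proof}

\chapter{Analysis on Gridless State Spaces}\label{ch:gridless}

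\section{The Random Environment}

In this chapter $\mu$ is smooth, each of its derivatives grows at most polynomially, and $h$ is small. Let $\psi(x)=\exp(-1/(n-|x|^2))$ for $|x|^2<n$, and $\psi=0$ elsewhere. Note that $\psi\ge c$ on $[-1/2,1/2]^n$. Let $U_{j,z}$ be independent, with a common $C^\infty$ density whose support is $[-1,1]$. Define
\begin{equation}\label{env}
\boxed{\ \xi(x)=\xi_0(x)+\sum_{j\ge0}\alpha_j\sum_{z\in\Z^n}U_{j,z}\,\psi(2^jx-z),\qquad\alpha_j=\alpha\,2^{-j^2}.\ }
\end{equation}
Here $\xi_0$ is smooth with bounded derivatives, and $\alpha>0$ is any number such that $1/2\le\xi\le1$ for all values of the $U_{j,z}$. Every derivative of $\xi$ has a deterministic bound.

A \emph{word} $w=a_1\dots a_N$ and a point $x_0=x$ determine the orbit $x_t=f_{a_t}(x_{t-1})$. We write $f_w(x)=x_N$, and call $x_0,\dots,x_{N-1}$ the \emph{departure points}. The orbit depends on $\xi$ only through its values at these points. By the chain rule,
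\begin{equation}\label{chain}
f_w\text{ is bi-Lipschitz with constant }(1+Ch)^N,\qquad|D^lf_w|\le C_l\big(N(1+Ch)^N\big)^l .
\end{equation}
The transition probability is $\Pi^h_{t,x}=\sum_w\pi_w(t,x)\delta_{f_w(x)}$, where
\begin{equation}\label{pi}
\pi_w(t,x)=\int_{t_i\ge0,\ t_0+\dots+t_N=t}\ \prod_{i=1}^Nq_{a_i}(x_{i-1})\,\exp\Big(-\sum_{i=0}^N\lambda(x_i)t_i\Big).
\end{equation}
The terms are continuous in $x$ and sum to one, so the walk is Feller. By Lemma~\ref{lem:lyap} and the Krylov--Bogolyubov theorem, it has an invariant probability measure.

\section{Orbits Rarely Revisit a Point}

Call an integer $j$ \emph{irregular} if there are a point $|x|\le2^j$ and words $u_i,v_i$ $(1\le i\le n+1)$ of length at most $j$, all started at $x$, such that for every $i$:
\begin{enumerate}
\item[(a)] $|f_{u_i}(x)-f_{v_i}(x)|\le2^{-j^3}$;
\item[(b)] some departure point $y_i$ of $u_i$ is more than $2^{-j}$ away from the other departure points of $u_i$, from those of $v_i$, and from those of $u_l,v_l$ for $l<i$.
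\end{enumerate}
Otherwise call $j$ \emph{regular}.

\begin{lemma}\label{lem:reg}
An integer $j\ge2\log_2(1/h)$ is irregular with probability at most $2^{-j^2}$.
\end{lemma}

\begin{proof}
Move $x$ to a net of mesh $2^{-j^3-j}$. The orbits move by at most $2^{-j^3}$. Take $j'=j+O(1)$ so that the bumps of level $j'$ have supports of diameter at most $2^{-j-1}$. Choose $z_i$ with $\psi(2^{j'}y_i-z_i)\ge c$, and let $B_i$ be the support of this bump. The $z_i$ are distinct. There are at most $2^{nj^3+Cj}$ choices for the net point, the words, the times of the $y_i$, and the $z_i$.

Fix a choice. Let $E_i$ be the event that
\begin{itemize}
\item $|f_{u_i}(x)-f_{v_i}(x)|\le3\cdot2^{-j^3}$ and $\psi(2^{j'}y_i-z_i)\ge c$;
\item $y_i$ is the only departure point of $u_i,v_i$ in $B_i$;
\item $u_i,v_i$ have no departure point in $B_l$ for $l>i$.
\end{itemize}
Then $E_i$ does not depend on $U_{j',z_l}$ for $l>i$.

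Fix all variables except $U_{j',z_i}$, and suppose that $E_i$ holds for two values $U,U'$. The points $y_i$ and $f_{v_i}(x)$ are the same for both. After leaving $y_i$, both orbits of $u_i$ follow the maps of the environment with $U_{j',z_i}=0$. By \eqref{chain},
\[
c\,2^{-j}h\,\alpha_{j'}|U-U'|\le6\cdot2^{-j^3}.
\]
So $E_i$ has conditional probability at most $2^{-j^3+2j^2}$. Integrating in the order $i=n+1,\dots,1$ and summing over the choices gives the bound $2^{-j^3+Cj^2}$.
\end{proof}

Given an orbit and a finite set $S$, call a time $t<N$ \emph{old at scale $\delta$} if $x_t$ is within $\delta$ of $S\cup\{x_0,\dots,x_{t-1}\}$. Call it \emph{isolated} if $x_t$ is more than $\delta/2$ away from $S$ and from all other departure points. Points at non-old times are more than $\delta$ apart, so each old point is within $\delta/2$ of at most one of them. Therefore
\begin{equation}\label{iso}
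\#\{\text{non-isolated times}\}\le2\,\#\{\text{old times}\}.
\end{equation}
Let $\mathcal P(\ell,j,R,\eps,\kappa)$ be the following statement: whenever $|x|\le R$ and $|S|\le e^{\kappa\ell}$, at most a fraction $e^{-\kappa\ell}$ of the words of length $\ell$ have more than $\eps\ell$ old times at scale $2^{-j}$.

The next lemma first proves $\mathcal P$ at an extremely small scale. It then increases the length $\ell$ at little further cost in the scale.

\begin{lemma}\label{lem:boot}
Let $j\ge2\log_2(1/h)$, $R\le2^j$ and $\eps<1/6$. Suppose that all integers $\ge j$ are regular.
\begin{enumerate}
\item[(i)] There is $\kappa=\kappa(\eps,n)>0$ such that $\mathcal P(\ell,j^{3^M},R,\eps,\kappa)$ holds with $M=d^{2\ell+2}$, provided $\ell\le j$ and $\ell$ is large in terms of $\eps,n$.
\item[(ii)] Suppose that $\mathcal P(\ell,j,R,\eps,\kappa)$ holds with $\ell=\lceil\log^2N\rceil$, where $N$ is large in terms of $\eps,\kappa,n$. Let $|x|\le R-N$, $|S|\le N^2$ and $\eps N\le N'\le N$. Then at most a fraction $e^{-\kappa\eps N'/2}$ of the words of length $N'$ have more than $3\eps N'$ old times at scale $2^{-j}$.
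\item[(iii)] If in addition $N\le j$, then $\mathcal P(N,j^4,R-2N,5\eps,\kappa\eps^2/5)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Probabilities in this proof refer to a uniformly random word.

(i) Put $j_i=j^{3^i}$. There are fewer than $M$ distances between the points $f_w(x)$, $|w|\le\ell$. So for some $i<M$ none lies in $(r,\delta]$, where $r=2^{-j_{i+1}}$ and $\delta=2^{-j_i}$. Having endpoints within $r$ is then an equivalence relation on these words. Appending a letter to two equivalent words of length less than $\ell$ preserves it.

Explore the words breadth first, starting by \emph{keeping} the empty word. To process a kept word $w$ with $|w|<\ell$, keep each child $wa$ unless it is equivalent to a word already kept. If some child is not kept, call $w$ \emph{special}. Siblings end at least $ch>r$ apart, so a rejected child $wa$ is equivalent to a word $v$ that was kept before $w$ was processed. Distinct kept words end more than $\delta$ apart. Hence $n+1$ special words, in the order of processing and with the pairs $(wa,v)$, would make $j_i$ irregular. So at most $n$ words are special.

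Each word is equivalent to a unique kept word, which is no longer than itself; call it the representative. Call a kept word \emph{free} if it is neither special nor a prefix of a special word. A processed word has a free child unless it is special or is a branch point of the tree spanned by the special words. There are at most $2n-1$ such exceptions.

Repeating the letter $1$ a total of $2n-1$ times visits $2n$ points that are $ch$ apart, so one of them is not exceptional. Thus, whatever the past, the representative becomes free within $2n$ steps with probability at least $d^{-2n}$. It is therefore free at time $t_0=\lfloor\eps\ell/2\rfloor$, except with probability $(1-d^{-2n})^{\lfloor t_0/2n\rfloor}$.

From then on, letters are simply appended to the representative. So each later point $x_t$ is more than $\delta$ away from all earlier points. Also, at most one of the $d^{t-t_0}$ continuations puts $x_t$ within $\delta/2$ of a given point. The conditional probability that some $t\ge2t_0$ is old at scale $\delta/2$ is at most $\ell|S|d^{-t_0}$. Since $2^{-j_M}\le\delta/2$, this proves (i).

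(ii) Cut the word into blocks of length $\ell$ and a remainder. Call a block bad if it has more than $\eps\ell$ old times. Adding the earlier points to $S$ shows that each block is bad with conditional probability at most $e^{-\kappa\ell}$. More than $\eps N'/\ell$ blocks are bad with probability at most $2^{N'/\ell}e^{-\kappa\eps N'}$. Otherwise there are at most $2\eps N'+\ell\le3\eps N'$ old times.

(iii) Let $N'=\lceil\eps N\rceil$ and $|x|\le R-N$. We claim that $x_{N'}$ lies in any given ball of radius $2^{-j^4}$ with probability at most $e^{-\kappa\eps N'/2}$. If not, then by (ii) we can successively choose words $u_0,\dots,u_{n+1}$ ending in that ball, where $u_i$ has at most $3\eps N'$ old times relative to the departure points of $u_0,\dots,u_{i-1}$. By \eqref{iso}, each $u_i$ has an isolated time. Taking $v_i=u_0$ shows that $j+1$ is irregular, a contradiction.

By the Markov property, the same bound holds for $x_t$ when $N'\le t\le N$ and $|x|\le R-2N$. So some such $x_t$ is within $2^{-j^4}$ of $S$ with probability at most $N|S|e^{-\kappa\eps^2N/2}$. Applying (ii) with $S=\emptyset$ leaves at most $3\eps N+N'\le5\eps N$ old times, outside a further event of probability $e^{-\kappa\eps N/2}$.
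\end{proof}

\begin{prop}\label{prop:rev}
For each $\eps\in(0,1)$ there is $\kappa=\kappa(\eps,n)>0$ with the following property. Let $h$ be small and $N\ge h^{-1/40}$. Outside a set of environments of probability $2^{1-\log^4N}$, the following holds for all $|x|\le N$ and $|S|\le N$: all but a fraction $e^{-\kappa N}$ of the words of length $N$ have at most $\eps N$ departure points within $2^{-N^{1/4}}$ of $S$ or of another departure point.
\end{prop}

\begin{proof}
Put $\ell_{10}=N$ and $\ell_{i-1}=\lceil\log^2\ell_i\rceil$. For large $N$ we have $\ell_{i-2}\le\log\ell_i$. So $\ell_0$ is large, but is at most the fivefold iterated logarithm of $N$. By Lemma~\ref{lem:reg} we may assume that all integers $\ge\ell_9$ are regular.

Apply Lemma~\ref{lem:boot}(i) with $\ell=\ell_0$, $j=\ell_9$, $R=N^2$, and $\eps/(6\cdot5^9)$ in place of $\eps$. Here $3^M\le\log\log N$, so $j^{3^M}=N^{o(1)}$. Apply (iii) nine times to reach the length $\ell_9$. The exponent of the scale is raised to the power $4^9$, and remains $N^{o(1)}$. Conclude by (ii) and \eqref{iso}.
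\end{proof}

\section{Fourier Decay}

Write $\widehat\Pi^h_{t,x}(k)=\Ex_xe^{ik\cdot X(t)}$. We consider frequencies $2^j\le|k|\le2^{j+1}$, and treat $j\ge h^{-1/40}$ and $j<h^{-1/40}$ separately. All $o(j)$ terms are uniform in $h$ and in the environment.

Let $R_j=j^{1/(p+1/2)}$, so that $R_j^p=o(j)$ and $j=o(R_j^{p+1})$. Since $e^{-Kt}V(X(t))$ is a supermartingale, for every $A$ and large $j$ we have
\begin{equation}\label{exit}
\mathbb P_x(X\text{ leaves }B_{R_j}\text{ by time }j)\le2^{-Aj}V(x).
\end{equation}
Also $V(x)\ge2^{Aj}$ for $|x|>R_j$, so the estimates below are trivial at such points.

\subsection{High Frequencies}

We first compare the word produced by the walk with a uniformly random word.

\begin{lemma}\label{lem:typ}
For each $\kappa>0$ there is $c>0$ such that, for small $h$ and all $T>0$, the word $w$ of jumps made by time $t=Th^2$ satisfies
\[
T\le|w|\le15dT,\qquad\pi_w(t,x)\le(e^\kappa/d)^{|w|},
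\]
except with probability $3V(x)e^{-cT}$.
\end{lemma}

\begin{proof}
Choose $\eta<1$ with $(ed)^\eta\le e^\kappa$, and let $G=\{y\le\eta\}$. For small $h$, $G$ contains $B_{R_0}$. We have $\lambda\ge dh^{-2}$ everywhere. On $G$ we have $\lambda\le7dh^{-2}$ and $q_a/\lambda\le e^\eta/d$.

Off $G$, \eqref{drift} and $\lambda\le ds^{-2}\cosh y$ give $\sum_aq_aV\circ f_a\le e^{-c_1}\lambda V$ with $c_1=c_1(\eta)>0$. Let $N^{\rm out}_t$ count the jumps made from $G^c$. Then $V(X(t))\exp(c_1N^{\rm out}_t-Kt)$ is a supermartingale. Hence $N^{\rm out}_t\le\eta T$, except with probability $V(x)e^{(Kh^2-c_1\eta)T}$.

By Poisson tail bounds, except with probability $2e^{-cT}$ there are at least $T$ jumps in total and at most $14dT$ jumps from $G$. On these events $\pi_w\le\prod_i(q_{a_i}/\lambda)(x_{i-1})\le(e^\eta/d)^{|w|}d^{\eta|w|}$.
\end{proof}

\begin{lemma}\label{lem:high}
For each $A\ge1$ there is $\Lambda\ge1$ such that the following holds, with $\tau=\Lambda h^2$, for small $h$ and $j\ge h^{-1/40}$. Outside a set of environments of probability $2^{-\log^3j}$,
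\begin{equation}\label{high}
|\widehat\Pi^h_{\tau j,x}(k)|\le C2^{-Aj}V(x)\qquad(x\in\R^n,\ 2^j\le|k|\le2^{j+1}).
\end{equation}
Moreover, in every environment, if $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1$, then
\begin{equation}\label{stab}
|P^h_t\varphi(x)-P^h_t\varphi(x')|\le C2^{-2j/5}V(x)\qquad(t\le\tau j,\ |x-x'|\le2^{-j/2}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Choice of constants.}
Consider two words $w,w'$ of length $N\ge j$, started at $|x|\le R_j$. Cut $w$ into blocks of $n$ letters. By Hoeffding's inequality, for all but an exponentially small fraction of words, at least $d^{-n}\lfloor N/n\rfloor/2$ blocks equal $(1,2,\dots,n)$. Apply Proposition~\ref{prop:rev} with $\eps=d^{-n}/(3n)$, taking for $S$ the departure points of $w'$. We obtain $\kappa=\kappa(n)>0$ such that, on the event of that proposition, all but a fraction $e^{-\kappa N}$ of the pairs have the following property:
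\begin{quote}
$(*)$ $w$ has a block $(1,\dots,n)$ each of whose $n$ departure points is more than $2^{-N^{1/4}}$ away from all other departure points of $w$ and $w'$.
\end{quote}
Let $A_1=4(n+1)(A+3)$, and let $c$ be given by Lemma~\ref{lem:typ} for $\kappa/8$. Choose $\Lambda$ so that $e^{-c\Lambda}$ and $e^{-\kappa\Lambda/2}$ are at most $2^{-A_1}$. Since $\Lambda$ does not depend on $h$, we can then take $h$ so small that $(1+Ch)^{15d\Lambda}\le2^{1/100}$. All words below have length at most $15d\Lambda j$.

\emph{Step 2: Comparison.}
Suppose that two environments and starting points satisfy $\|\xi-\bar\xi\|_\infty+|x-\bar x|\le\eta\le2^{-j/4}$. By \eqref{chain}, the two orbits of a word differ by at most $2^{j/100+o(j)}\eta$. On $B_{R_j+2}$, each derivative of $\log q_a$ and of $\lambda$, viewed as functions of $(x,\xi(x))$, is at most $2^{o(j)}$. This uses $R_j^p=o(j)$ and $h^{-1}\le j^{40}$. So if one orbit stays in $B_{R_j+1}$ and $t\le\tau j$, then \eqref{pi} gives
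\begin{equation}\label{comp}
|x_i-\bar x_i|\le2^{j/50}\eta,\qquad|\pi_w/\bar\pi_w-1|\le2^{j/50}\eta .
\end{equation}
By Lemma~\ref{lem:typ} and \eqref{exit}, such words carry all but $C2^{-A_1j}V(x)$ of the mass of $\Pi^h_{t,x}$. By \eqref{comp} with $\eta=2^{-j/2}$, the same words carry all but $C2^{-2j/5}V(x)$ of the mass of $\Pi^h_{t,x'}$. Comparing term by term gives \eqref{stab}.

\emph{Step 3: Conditioning on coarse scales.}
Let $t=\tau j$ and $J=\lceil\sqrt{j/2}\rceil$. Then $\alpha_J=2^{-j/2+o(j)}$ and $2^J=2^{o(j)}$. Let $\bar\xi$ consist of $\xi_0$ and the levels below $J$ in \eqref{env}; bars now refer to this environment.

Let $\mathcal G$ be the set of words with $\Lambda j\le|w|\le15d\Lambda j$ and $\bar\pi_w\le(e^{\kappa/4}/d)^{|w|}$ whose $\bar\xi$-orbit stays in $B_{R_j+1}$. By Lemma~\ref{lem:typ}, \eqref{exit} and \eqref{comp}, the other words carry mass at most $C2^{-A_1j}V(x)$ under $\Pi^h_{t,x}$. Put
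\[
F_N(x,k)=\sum_{w\in\mathcal G,\ |w|=N}\pi_w\,e^{ik\cdot f_w(x)} .
\]
Call a pair \emph{separated} if its $\bar\xi$-orbits satisfy $(*)$ with half the distance. Let $E$ be the event that at most a fraction $e^{-\kappa N}$ of the pairs are not separated. It depends only on $\bar\xi$, and it contains the event of Proposition~\ref{prop:rev}. On $E$, the non-separated pairs contribute at most $4e^{-\kappa N/2}\le4\cdot2^{-A_1j}$ to $|F_N|^2$.

\emph{Step 4: A separated pair.}
For each of the $n$ distinguished points choose a bump of level $J$ that is at least $c$ there. Let $U=(U_1,\dots,U_n)$ be the coefficients of these bumps, and condition on all other variables. We have $2^{j/50}\alpha_J\ll2^{-J}\ll2^{-N^{1/4}}$. So for every $U$, each of the $n$ supports contains exactly one departure point of the two true orbits.

It follows that $f_{w'}(x)$ does not depend on $U$. Also $f_w(x)=F(Y(U))$, where $Y(U)$ is the position after the block and $F$ is the map of the remaining letters in the environment with $U=0$. We have
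\[
\partial_iY(0)=h\alpha_Jc_i\big(\sigma_i(x_*)+O(h)\big),\qquad c_i\ge c/2,
\]
where $x_*$ is the start of the block. Derivatives of $Y$ of order $l$ are at most $\alpha_J^l2^{o(j)}$.

Let $\Phi(U)=k\cdot(f_w(x)-f_{w'}(x))$. By \eqref{chain}, $|DF^Tk|\ge2^{0.99j}$. Since $\sigma^{-1}$ is bounded, $|\partial_i\Phi(0)|\ge2^{0.49j-o(j)}$ for some $i$. Again by \eqref{chain}, derivatives of $\Phi$ of order $l\ge2$ are at most $2^{j-0.48lj+o(j)}\le2^{0.05j}$. So $|\partial_i\Phi|\ge2^{0.48j}$ on $[-1,1]^n$.

Every $U$-derivative of the logarithm of the integrand in \eqref{pi} is $o(1)$. Hence the derivatives of $\pi_w\pi_{w'}$ are $O(\bar\pi_w\bar\pi_{w'})$. Integrating by parts $l$ times in $U_i$ gives
\[
\big|\Ex_U[\pi_w\pi_{w'}e^{i\Phi}]\big|\le C_l2^{-0.48lj}\,\bar\pi_w\bar\pi_{w'} .
\]
Since $\sum\bar\pi_w\le1$, we conclude that $\Ex[|F_N|^2;E]\le C2^{-A_1j}$.

\emph{Step 5: All starting points.}
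Take a net of mesh $2^{-(A+2)j}$ in $(x,k)$. It has at most $2^{2n(A+3)j}$ points. By Markov's inequality and Proposition~\ref{prop:rev}, outside an event of probability $2^{-\log^3j}$ we have $\sum_N|F_N|\le2^{-Aj}$ at all net points. This proves \eqref{high} on the net. The comparison of Step 2, with $\eta=2^{-(A+2)j}$, extends it to all $(x,k)$.
\end{proof}

\subsection{Intermediate Frequencies}

The remaining range includes the frequency $1/h$, at which a gridded walk has no decay at all. Here we use bumps much wider than a step. The next lemma takes the place of isolated visits.

\begin{lemma}\label{lem:anti}
Let $B$ start at $0$ and make each jump $\pm\eta e_i$ at rate $\eta^{-2}$. Let $\mathsf A$ belong to a fixed compact set of invertible matrices, let $y\in\R^n$, and let $(v,\omega)\in\R^{n+1}$ be a unit vector. Put
\[
I_z=\int_0^T\psi(y+\mathsf AB_{t-}-z)\,(v\cdot dB_t+\omega\,dt),\qquad z\in\Z^n .
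\]
There are $c,C>0$ such that, for $\eta\le c$, $M\ge1$, $T\ge CM^3$ and any real numbers $c_z$,
\[
\mathbb P(|I_z-c_z|\le c\text{ for all }z)\le Ce^{-cM}.
\]
\end{lemma}

\begin{proof}
Cut time into blocks of length two. \emph{Swapping} a block exchanges the increments on its two halves. This preserves the law of $B$ and leaves the path outside the block unchanged. Attach to a block starting at time $t$ the lattice point $z$ nearest to $y+\mathsf AB_t$. Call the block \emph{successful} if swapping it changes $I_z$ by more than $c_0$, and both versions of it stay within $C_0$ of $B_t$.

\emph{Step 1: For suitable $c_0,C_0$, each block is successful with conditional probability at least $c_0$.}
The parameters $(y+\mathsf AB_t-z,\mathsf A,v,\omega)$ range over a compact set. The integrals are approximated in $L^2$ by Riemann sums, uniformly in $\eta$. By Donsker's theorem, it therefore suffices to show that for Brownian motion the change is not almost surely zero.

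Let $\phi$ be the bump as a function of the increment, and put $g=\omega\phi-v\cdot\nabla\phi$. In Stratonovich form the integral is $\int\phi(B)\,v\cdot\circ dB+\int g(B)\,dt$. The change is thus a continuous function of the rough path lifts of the two independent halves. Smooth paths lie in the support of the Brownian rough path \cite{FV}. If the change vanished almost surely, it would therefore vanish for all smooth halves.

Take the first half constant, and let the second end at an arbitrary point $e$. The change is $g(0)-g(e)$. So $g$ is constant, hence zero. Integrating over $\R^n$ gives $\omega=0$. Then $v\cdot\nabla\phi=0$ with $v\neq0$, which is impossible.

\emph{Step 2: Many distant blocks.}
\emph{Select} a block if it starts more than $C_1$ away from the starting points of all previously selected blocks. Take $C_1$ so large that a successful selected block never meets the bump attached to another selected block.

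After a time $CM^2$, the walk lies outside any $M$ given balls of radius $C_1$ with probability at least $1/2$. So $M$ blocks are selected by time $CM^3$, except with probability $Ce^{-cM}$. By Step 1, at least $c_0M/2$ of them are successful, except with probability $Ce^{-cM}$.

Selection and success are invariant under swaps. Condition on the path up to swaps of the successful selected blocks. Their orders are independent fair coins. The integral $I_z$ attached to each such block depends only on its own coin, and at most one of its two values is within $c_0/2$ of $c_z$. The conditional probability is thus at most $2^{-c_0M/2}$.
\end{proof}

\begin{lemma}\label{lem:mid}
Let $A\ge1$, let $j$ be large in terms of $A$, and let $j<h^{-1/40}$. There is $t_j\le1$ such that, outside a set of environments of probability $2^{-Aj}$,
\[
|\widehat\Pi^h_{t_j,x}(k)|\le C2^{-Aj}V(x)\qquad(x\in\R^n,\ 2^j\le|k|\le2^{j+1}).
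\]
\end{lemma}

\begin{proof}
Choose $\delta=2^{-J}\asymp j^{-20}$ and put $t_j=\delta^2j^7$. Then $\alpha_J=2^{-o(j)}$ and $h/\delta=o(1)$. By \eqref{exit}, we may cut $b$ off smoothly outside $B_{R_j}$. Then $|b|\le j$, and each derivative of $b$ is bounded by a power of $j$.

\emph{Step 1: A representation that is smooth in the environment.}
Let $W$ make each jump $\pm he_i$ at rate $h^{-2}$. Put $\zeta=\xi\sigma$, and define
\begin{gather*}
dZ_\theta=\zeta(Z_{\theta-})\,dW_\theta,\quad Z_0=x,\qquad T_\theta=\int_0^\theta\xi^2(Z),\\
\log G_\theta=\frac12\int_0^\theta(\xi b)(Z_-)\cdot dW-\frac2{h^2}\int_0^\theta\sum_i\big(\cosh(h\xi b_i/2)-1\big)(Z).
\end{gather*}
Under the density $G$, the process $Z$ has generator $\xi^2Q$, and the clock $T$ turns it into $X$.

Let $\chi$ be a standard mollifier of width $2^{-(A+2)j}$ centered at $t_j$, and write $\chi(t)=\int\hat\chi(\omega)e^{i\omega t}d\omega$. Since $|Qe^{ik\cdot x}|\le C|k|^2$ and $\theta/4\le T_\theta\le\theta$,
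\begin{equation}\label{rep}
\widehat\Pi^h_{t_j,x}(k)+O(2^{-Aj})=\int\chi(t)\widehat\Pi^h_{t,x}(k)\,dt=\int_{t_j/2}^{5t_j}\!\!\int\hat\chi(\omega)F\,d\omega\,d\theta,
\end{equation}
where $F=\Ex_W[\xi^2(Z_\theta)G_\theta e^{i(k\cdot Z_\theta+\omega T_\theta)}]$.

Let $U$ be the vector of the variables $U_{J,z}$ with $|\delta z-x|\le1$. Its dimension is at most a power of $j$. Differentiate the equations above in $(x,U)$, and apply the Burkholder and Gronwall inequalities. Each fixed moment of $G_\theta$ is bounded, since $\theta|b|^2\le1$ and $h|b|\le1$. We find that each fixed $W$-moment of each fixed derivative of $Z_\theta$, $T_\theta$, $G_\theta$ is bounded by a power of $j$, uniformly in the environment.

\emph{Step 2: Freezing the coefficients.}
Fix the environment. Put $\psi_z=\psi(\cdot/\delta-z)$ and $Y=\alpha_J^{-1}\partial Z/\partial U_{J,z}$. Then $Y_0=0$ and
\[
dY=(D\zeta(Z_-)Y_-)\,dW+(\psi_z\sigma)(Z_-)\,dW,\qquad
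\frac1{\alpha_J}\frac{\partial T_\theta}{\partial U_{J,z}}=\int_0^\theta2\xi\,(\psi_z+\nabla\xi\cdot Y).
\]
Let $\varrho=j\sqrt\theta$, and note that $h\varrho\le\theta$. By Freedman's inequality \cite{Fr}, an integral against $W$ on $[0,\theta]$ whose integrand is bounded by $m$ stays below $Cm\varrho$, except with probability $Ce^{-cj^2}$. Applying this successively, with stopping, gives
\[
|W|+|Z-x|+|Y|\le C\varrho,\qquad|Z-x-\zeta(x)W|\le C\varrho^2 .
\]
One more application gives, for all the indices $z$ and outside an event of probability $e^{-cj^2}$,
\begin{align*}
\frac1{\alpha_J}\frac{\partial(k\cdot Z_\theta+\omega T_\theta)}{\partial U_{J,z}}
={}&\int_0^\theta\psi_z(x+\zeta(x)W_-)\big(\sigma(x)^Tk\cdot dW+2\xi(x)\omega\,d\theta'\big)\\
&+O\big((\varrho|k|+\theta|\omega|)\varrho^2/\delta\big).
\end{align*}
The error is $O(\delta j^{17})(\delta|k|+\delta^2|\omega|)=o(\delta|k|+\delta^2|\omega|)$. After the rescaling $B_t=W_{\delta^2t}/\delta$, the integral is $I_z$ of Lemma~\ref{lem:anti} times a factor comparable to $\delta|k|+\delta^2|\omega|$. The time horizon there is at least $j^7/2$, so we may take $M=j^2$.

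\emph{Step 3: Integration by parts.}
Let primes refer to an independent copy of $W$. Put
\[
\mathsf k=|k|+|\omega|,\qquad\Phi=\mathsf k^{-1}\big(k\cdot(Z_\theta-Z'_\theta)+\omega(T_\theta-T'_\theta)\big).
\]
Then $|F|^2=\Ex_{W,W'}[\Gamma e^{i\mathsf k\Phi}]$, where $\Gamma=\xi^2(Z_\theta)\xi^2(Z'_\theta)G_\theta G'_\theta$. Condition on $W'$, which determines the targets $c_z$; take $c_z=0$ for the remaining indices, whose bumps are not reached. Step 2 and Lemma~\ref{lem:anti} give, in every environment,
\[
\mathbb P_{W,W'}(|\nabla_U\Phi|\le2\eta_j)\le Ce^{-cj^2},\qquad\eta_j=c\,\alpha_J\delta^2=2^{-o(j)}.
\]
Insert a smooth function of $|\nabla_U\Phi|^2/\eta_j^2$ that vanishes on $[0,1]$ and equals one on $[4,\infty)$. By Cauchy--Schwarz, this changes the average of $|F|^2$ over the environment by $O(e^{-cj^2})$.

In the remaining term, integrate by parts $l$ times in $U$ along $\nabla_U\Phi/|\nabla_U\Phi|^2$. There are no boundary terms. The number of resulting terms is at most a power of $j$, and each partial derivative of order at most $l$ of the density of $U$ has $L^1$-norm at most $C_l$. By Step 1, the result is at most $\mathsf k^{-l}2^{o(j)}$. Thus
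\[
\Ex|F|^2\le C_l2^{-lj}\qquad\text{for every }l,\text{ uniformly in }\omega,\theta .
\]

The right side of \eqref{rep} therefore has second moment smaller than any power of $2^{-j}$. By Step 1, it is Lipschitz in $(x,k)$ with deterministic constant $2^{C_Aj}$. Markov's inequality on a net of mesh $2^{-(C_A+A)j}$ completes the proof.
\end{proof}

\begin{prop}\label{prop:four}
For each $A\ge1$ there are $\Lambda,C,h_0$ with the following property. For $h\le h_0$ there is an almost surely finite random variable $k_0\ge1$ with $\mathbb P(k_0>h^{-1/A})\le h^A$ such that
\[
|\widehat\Pi^h_{t,x}(k)|\le C|k|^{-A}V(x)\qquad\text{for }|k|\ge k_0,\ \ t\ge1+\tau\log_2|k|,\ \ \tau=\Lambda h^2.
\]
\end{prop}

\begin{proof}
Use Lemma~\ref{lem:high}, and Lemma~\ref{lem:mid} with $2A^2$ in place of $A$. The exceptional probabilities for $2^{j+1}\ge h^{-1/A}$ sum to at most $h^A$, and the Borel--Cantelli lemma applies. The Markov property and $P^h_tV\le CV$ extend the bounds to later times.
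\end{proof}

\section{Unique Ergodicity}

\begin{theorem}[Almost Sure Uniqueness]\label{thm:unique}
Let $\sigma=I$, let $\xi_0$ be constant, and let $r\in\mathbb N$. For each sufficiently small $h$, the walk almost surely has exactly one invariant probability measure, and this measure has a $C^r$ density.
\end{theorem}

\begin{proof}
Integrating Proposition~\ref{prop:four}, with $A=n+r+1$, against an invariant probability measure shows that every such measure has a $C^r$ density. We next find a ball contained in the closure of $\{f_w(x)\}_w$ for every $x$.

With positive probability, $\xi$ is $C^2$-close to $\xi_0-\alpha\psi(\cdot-z)$ near a given $z\in\Z^n$. These events are independent for distant $z$. So almost surely there is $x_*$ with $\nabla\xi(x_*)=0$ and $D^2\xi\ge cI$ on $B'=B(x_*,3r_0)$, where $c,r_0$ are deterministic. In $C^1$ we have
\[
g:=f_{-n}\circ f_n\circ\dots\circ f_{-1}\circ f_1=\mathrm{id}-h^2\nabla(\xi^2/2)+O(h^3).
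\]
Thus $g$ maps $B'$ into itself, and is $(1-ch^2)$-Lipschitz there. Its inverse is globally $(1+Ch^2)$-Lipschitz.

Any point can be steered to within $Ch$ of any other, since some letter reduces the distance by $ch$ until then. Between points of $B'$ this takes $O(1/h)$ letters, so by \eqref{chain} the distortion is bounded. Compose $g^{\lceil C/h^2\rceil}$ with a steering word. For each $y\in B=B(x_*,r_0)$ we obtain the map $F_y$ of a word such that $F_y$ is $\frac12$-Lipschitz on $B'$, $F_y^{-1}$ is $C$-Lipschitz, and $|F_y(x_*)-y|\le Ch$. For small $h$ it follows that $F_y^{-1}(y)\in B$.

Given $y_0\in B$, define $y_{l+1}=F_{y_l}^{-1}(y_l)$. For $x\in B$, induction gives
\[
|F_{y_0}\circ\dots\circ F_{y_{l-1}}(x)-y_0|\le2^{1-l}r_0,
\]
all intermediate points lying in $B'$. Since every point can be steered into $B$, this ball has the required property.

If there were two invariant probability measures, the positive and negative parts of their difference would be nonzero, invariant and mutually singular. Their continuous densities would be positive on disjoint open sets. But the support of an invariant measure is mapped into itself by every $f_a$, and so contains $B$. Both open sets would then be dense in $B$, a contradiction.
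\end{proof}

\begin{rem}
Chapter 5 of \cite{BV} multiplies $Q$ by $\exp(-s^2|x|^{p+1})$ to make the rates bounded. This is a time change, and $\Pi^h(\lambda)<\infty$. So for small $h$ that process also has exactly one invariant probability measure, proportional to $\exp(s^2|x|^{p+1})\Pi^h$.
\end{rem}

\section{Geometric Ergodicity and Accuracy}

We now return to general $\sigma$ and $\xi_0$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\mu$ be smooth with derivatives of polynomial growth, and let $\xi$ be given by \eqref{env}. For all $r,A\ge1$ there are deterministic $h_0,C,\gamma>0$ such that, for each $h\le h_0$, the following hold with probability at least $1-h^A$.
\begin{enumerate}
\item[(i)] The walk has a unique invariant probability measure $\Pi^h$, and
\[
\mathcal W_1(\Pi^h_{t,x},\Pi^h)\le CV(x)e^{-\gamma t}\qquad\text{for all }x\in\R^n,\ t\ge0 .
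\]
\item[(ii)] $\Pi^h$ has a density $\nu^h$ with $\|\nu^h\|_{C^r}\le C$, and $\|\Pi^h-\Pi\|_{\TV}\le Ch^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $r\ge10(n+4)$ and that $A$ is large in terms of $r$. Work on the event $k_0\le h^{-1/A}$ of Proposition~\ref{prop:four}.

Let $\rho$ be an even Schwartz function whose Fourier transform equals one on $B_1$ and vanishes outside $B_2$. Put $\rho_j=2^{jn}\rho(2^j\cdot)$ and $\Delta_j=\rho_{j+1}-\rho_j$. Let $i$ be the least integer with $2^i\ge h^{-1/(n+r+3)}$. Let $u=C_1\log(1/h)$, with $C_1$ large.

\emph{Step 1: Contraction in each frequency band.}
By \eqref{down} and Proposition~\ref{prop:four},
\[
\|\Delta_j*\Pi^h_{t,x}\|_\infty\le C2^{-(A-n)j}\qquad(j\ge i,\ t\ge u+\tau j,\ x\in\R^n).
\]
These functions have bounded first absolute moments. Splitting space at radius $2^{Aj/2n}$ bounds their $L^1$-norms by $C2^{-Aj/4n}\le h2^{-j}$.

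At low frequencies, \eqref{down}, \eqref{sde} and Theorem~\ref{thm:acc} give
\[
\sup_x\|\rho_i*(\Pi^h_{u,x}-\Pi)\|\le C2^{3i}\big(h^2+e^{-\gamma_0(u-t_h)}\big)\le h .
\]
Hence every signed measure $g$ of mass zero satisfies
\begin{equation}\label{band}
\|\rho_i*(gP^h_u)\|\le h\|g\|,\qquad\|\Delta_j*(gP^h_{u+\tau j})\|\le h2^{-j}\|g\|\quad(j\ge i).
\end{equation}

\emph{Step 2: A renewal inequality.}
Let $\Pi^h$ be any invariant probability measure, and put $g_t=\Pi^h_{t,x}-\Pi^h$. Fix an integer $m\ge2u/\tau$, and let $D(t)=\|\rho_m*g_t\|\le C$.

For $t\ge t_h$ we have $|g_t|(V)\le C$. Apply \eqref{stab} at level $m$. The mass of $\rho_m$ outside the radius $2^{-m/2}$ is $O(2^{-m})$, so
\[
\|\Delta_j*((g_t-\rho_m*g_t)P^h_{t'})\|\le C2^{j-2m/5}\qquad(t\ge t_h,\ t'\le\tau m),
\]
and likewise with $\rho_j$ in place of $\Delta_j$.

Now write $\rho_m=\rho_i+\sum_{i\le j<m}\Delta_j$. For $\rho_i$ and for $j\le m/5$, apply \eqref{band} to the mollified measure at the earlier time. For $j>m/5$, apply it to the unmollified measure, whose norm is at most two. For $t\ge2\tau m$ we obtain
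\[
D(t)\le hD(t-u)+h\sum_{i\le j\le m/5}2^{-j}D(t-u-\tau j)+C2^{-m/5}.
\]
Let $\gamma_1=1/(2C_1)$, so that $e^{\gamma_1u}=h^{-1/2}$. For small $h$,
\[
he^{\gamma_1u}\Big(1+\sum_j2^{-j}e^{\gamma_1\tau j}\Big)\le\tfrac12 .
\]
Induction on $t$, in steps of length $u$, gives $D(t)\le Ce^{-\gamma_1(t-2\tau m)}+C2^{-m/5}$.

\emph{Step 3: Proof of (i).}
For $t\ge10u$ take $m=\lfloor t/4\tau\rfloor$. If $\|\varphi\|_{C^3}\le1$, then
\[
|g_t(\varphi)|\le D(t)+C2^{-m}\le Ce^{-\gamma_1t/2}.
\]
Since $\Pi^h$ was arbitrary, it is unique. For $t\le10u$, Theorem~\ref{thm:acc} and \eqref{sde} give
\[
|g_t(\varphi)|\le CV(x)(h^2+e^{-\gamma_0t})\le CV(x)e^{-ct}.
\]
Given a $1$-Lipschitz function vanishing at the origin, truncate it at height $R$ and mollify it at scale $1/R$. The result has $C^3$-norm $O(R^2)$, and the integral against $g_t$ changes by at most $CV(x)/R$. Taking $R=e^{c't}$ with $c'$ small proves (i).

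\emph{Step 4: Proof of (ii).}
Decompose
\[
\Pi^h=\rho_i*\Pi+\rho_i*(\Pi^h-\Pi)+\sum_{j\ge i}\Delta_j*\Pi^h .
\]
In $C^r$, the first term is bounded by \eqref{nu}. The second is $O(h^22^{i(n+r+3)})=O(h)$ by Theorem~\ref{thm:acc}. The sum is bounded by Proposition~\ref{prop:four}. So $\|\nu^h\|_{C^r}\le C$.

Since $\Pi^h(V)\le K$, the $L^1$-norm of $\nu^h$ on $B(x,1)$ is at most $CV(x)^{-0.9}$. Interpolation between $L^1$ and $C^r$ on this ball gives $|D^l\nu^h|\le CV^{-3/4}$ for $l\le4$. Invariance means that
\[
0=h^2Q^*\nu^h=\sum_a\Big[(h^2q_a\nu^h)\circ f_a^{-1}\,|\det Df_a^{-1}|-h^2q_a\nu^h\Big].
\]
With the function $\nu^h$ held fixed, the right side is an even function of the parameter $h$, with leading term $h^2L^*\nu^h$. Taylor's formula therefore gives $|L^*\nu^h|\le Ch^2V^{-1/2}$. For $\varphi\in C^3_b$, integration by parts and \eqref{sde} yield
\[
|\Pi(\varphi)-\Pi^h(\varphi)|=\Big|\int_0^\infty\!\!\int(L^*\nu^h)\,\big(P_t\varphi-\Pi(\varphi)\big)\,dx\,dt\Big|\le Ch^2\|\varphi\|_\infty .
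\]
This is the bound in total variation.
\end{proof}

\begin{rem}\label{rem:sharp}
Some environments must be excluded. If $\sigma=I$ and $\xi$ equals a constant $\xi_*$ on two disjoint translates of $h\xi_*\Z^n$, then each translate carries an invariant probability measure. Also, $\Pi^h_{t,x}$ is purely atomic. In Theorem~\ref{thm:main} we therefore have $\|\Pi^h_{t,x}-\Pi^h\|_{\TV}=2$ for all $t$ and $x$.
\end{rem}

\chapter{Conclusion}\label{ch:end}

The walk \eqref{Q} is second-order accurate uniformly in time for every step field. Both on a grid and in the random environment \eqref{env}, it mixes at a rate independent of the step size, and its stationary density is second-order accurate. In the gridless case, the randomness of the environment supplies the smoothing that the discrete noise lacks.

The proof uses independent perturbations at arbitrarily small scales. It does not cover environments with a single scale, and it does not decide uniqueness for a prescribed deterministic pair $(\sigma,\xi)$.

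\begin{thebibliography}{99}
\bibitem{BR} B.~B\'ar\'any and M.~Rams, \emph{Smoothness of random self-similar measures on the line and the existence of interior points}, arXiv:2412.06008.
\bibitem{BDEG} M.~Barnsley, S.~Demko, J.~Elton and J.~Geronimo, \emph{Invariant measures for Markov processes arising from iterated function systems with place-dependent probabilities}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988).
\bibitem{BZ} T.~B\'enard and Z.~Zhang, \emph{Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime}, arXiv:2605.27008.
\bibitem{BD} C.~Bonatti and L.~D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).
\bibitem{BV} N.~Bou-Rabee and E.~Vanden-Eijnden, \emph{Continuous-time random walks for the numerical solution of stochastic differential equations}, Mem. Amer. Math. Soc. 256 (2018), no.~1228. Numbering follows arXiv:1502.05034.
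\bibitem{BEFR} A.~Brown, A.~Eskin, S.~Filip and F.~Rodriguez Hertz, \emph{Absolute continuity of invariant measures for random diffeomorphisms}, arXiv:2610.22654.
\bibitem{Cz} K.~Czudek, \emph{Unique ergodicity of simple symmetric random walks on the circle}, arXiv:2301.01496.
\bibitem{Fr} D.~Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975).
\bibitem{FV} P.~Friz and N.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge, 2010.
\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{HM} M.~Hairer and J.~Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63 (2011).
\bibitem{HN} A.~J.~Homburg and M.~Nassiri, \emph{Robust minimality of iterated function systems with two generators}, arXiv:1301.0400.
\bibitem{JS} A.~J\"ungel and K.~Schuh, \emph{Long-time behavior for discretization schemes of Fokker--Planck equations via couplings}, arXiv:2403.10111.
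\bibitem{Ka} J.-P.~Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge, 1985.
\bibitem{KH} V.~Kaloshin and B.~Hunt, \emph{A stretched exponential bound on the rate of growth of the number of periodic points for prevalent diffeomorphisms}, arXiv:math/0012224.
\bibitem{Kr} N.~V.~Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, AMS, 1996.
\bibitem{LL} L.~Li and J.-G.~Liu, \emph{Large time behaviors of upwind schemes by jump processes}, arXiv:1807.08396.
\bibitem{LLW} L.~Li, J.-G.~Liu and Z.~Wang, \emph{Uniform spectral gaps and long-time error estimates for Voronoi discretizations of the Fokker--Planck equation}, arXiv:2612.42865.
\bibitem{MT} S.~Meyn and R.~Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge, 2009.
\bibitem{TT} D.~Talay and L.~Tubaro, \emph{Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl. 8 (1990).
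\end{thebibliography}
\end{document}
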